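\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand\C{{\mathbb C}}
\renewcommand\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Milnor fibers at infinity via Milnor's flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a polynomial $f\colon\C^2\to\C$ and a reduced fiber
$f^{-1}(c)$. As $t$ approaches $c$, some of the topology of
$f^{-1}(t)$ may collapse into singular points, and some may escape to
infinity. The pieces that escape are the \emph{Milnor fibers at
infinity}, which go back to Suzuki \cite{suzuki}. Moving $t$ once
around $c$ gives a monodromy map on each of them.

Neumann and Norbury \cite[Theorem 5.1]{NN} proved that these surfaces
and maps can be read from the link at infinity of $f^{-1}(c)$: they
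are the fibers and monodromy maps of the splice components with
negative linking weights. This paper gives a short proof of their
theorem (see Theorem \ref{th:main}).

Take $c=0$. The proof consists of two descriptions of the set
$\{|y|=R,\ |f|\le\epsilon\}$, for small $\epsilon$ and large $R$.
\begin{itemize}
\item A flow that preserves $\arg f$ carries the tube
  $|f|=\epsilon$ near infinity onto the exterior of the link in this
  set (Section \ref{sec:model}).
\item Substituting Puiseux series into $f$ shows that the boundary of
  this set consists of the splicing tori at which the linking weights
  turn negative (Section \ref{sec:tori}).
\end{itemize}

The only earlier proof we know is the one in \cite{NN}. It builds a
$4$-ball adapted to all the irregular fibers and splice decomposes its
boundary, using the classification of Seifert fibrations of a solid
torus. It then recognizes the pieces on a resolved compactification of
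$\C^2$, by means of the correspondence in \cite{neumann-irreg} between
curves at infinity and signs of linking weights. We need none of these
steps. From the theory of splice diagrams we take only their
construction by Puiseux series, which involves no fiber other than
$f^{-1}(c)$. That the negative splice components are fibered is part
of the conclusion.

The tools are classical. Pushing a tube onto a sphere is Milnor's
method \cite[\S5]{milnor}. It was adapted to large spheres by
N\'emethi and Zaharia \cite{NZ} and to meromorphic germs by Bodin,
Pichon and Seade \cite{BPS}, whose comparison of a truncated tube with
part of a sphere is a close relative of Proposition \ref{prop:flow}.
Lifts of the radial vector field also occur in \cite{NN}, where it is
noted that the two spaces in that proposition are homeomorphic. The
polar curve is used to detect irregularity by Neumann and Le Van Thanh
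\cite{NL}. The limit \eqref{eq:limit} is the usual Newton--Puiseux
computation, as in Kuo and Lu \cite{KL}, and our use of the maximum
principle follows an argument of Rudolph reported in
\cite{neumann-inv,NN}. What we add is the observation that together
these identify the Milnor fibrations with the splice components
directly.

\section{Milnor fibers and splice components at infinity}
\label{sec:statement}

We assume throughout that $c=0$ and that $f$ is reduced of degree
$d\ge1$. Nothing is assumed about the other fibers. After a unitary
change of coordinates and multiplication of $f$ by a constant, $f$ is
monic of degree $d$ in $x$. Thus $(y,f)\colon\C^2\to\C^2$ is a finite
branched covering, ramified where $f_x=0$. For large $|y|$, Puiseux's
theorem gives
\[
  f(x,y)=\prod_{j=1}^d\bigl(x-x_j(y)\bigr),
\]
where the \emph{roots} $x_j$ are distinct convergent series in
descending powers of some $y^{1/n}$. We write $\deg$ for the leading
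exponent of such a series, with $\deg0=-\infty$. Each root has degree
at most $1$. For large $s$ the roots trace out a closed braid
$L_s=\{f=0,\ |y|=s\}$. Placed in the boundary of a bidisk
$\{|x|\le s',\ |y|\le s\}$ with $s'\gg s$, this braid is the
\emph{link at infinity} of $f^{-1}(0)$, see \cite{neumann-inv}.

Choose $r$ large and then $\epsilon$ small, and put
\[
  D=\{t\in\C:|t|\le\epsilon\},\qquad
  W=f^{-1}(D)\cap\{|y|\ge r\},\qquad U_s=W\cap\{|y|=s\}.
\]
We may assume $f_x\ne0$ on $U_r$, since this holds on $L_r$. Then
$(y,f)$ makes $U_r$ a covering space of $\{|y|=r\}\times D$, so
$U_r\cong L_r\times D$ with $f$ as the second projection. A component
of $W$ is \emph{regular} if $f$ restricts on it to a locally trivial
fibration over $D$. The components of $f^{-1}(\epsilon)\cap W$ that
lie in the other components of $W$ are the \emph{Milnor fibers at
infinity}. Their \emph{monodromy} is given by transport around
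$\partial D$. On the boundary one transports along the circles
$\{\text{point}\}\times\partial D\subset U_r$, so the monodromy is the
identity there.

In \cite{NN} a large round ball is removed instead of the set $|y|<r$.
This makes no difference. The part of $f^{-1}(0)$ between a large
sphere and a still larger cylinder $|y|=r$ is a union of annuli,
transverse to both. By Ehresmann's theorem the corresponding part of
$f^{-1}(D)$ is the product of these annuli with $D$. So the two
definitions differ by collars on which the monodromy is the identity.

We next recall the reduced rooted splice diagram of the link at
infinity. Its underlying tree consists of the pairs $(i,\kappa)$ with
$1\le i\le d$ and $-\infty\le\kappa\le1$, where $(i,\kappa)$ and
$(j,\kappa)$ are identified if $x_i$ and some conjugate of $x_j$ have
the same terms of exponent greater than $\kappa$. The root vertex is
at $\kappa=1$ and the arrowheads are at $\kappa=-\infty$. The
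\emph{nodes} are the other points of the form $(i,\deg(x_i-x_j))$. To
some nodes a leaf is attached, to record an exceptional Seifert fiber.

The link $L_R$, for large $R$, is built by iterated cabling on the
truncations of the roots, and the diagram records this construction as
follows (\cite[Appendix to Chapter I]{EN}, \cite{neumann-inv}; see
also \cite[\S2]{NW}). Given $i$ and a rational $\kappa\le1$, let $z$
be the sum of the terms of $x_i$ with exponent at least $\kappa$.
\begin{enumerate}
\item[(a)] To the subtree
  $B=\{(j,\kappa'):\kappa'<\kappa,\ \deg(x_i-x_j)<\kappa\}$ belongs
  the solid torus
  \[
    N(B)=\{(z(y)+wy^\kappa,\,y):|y|=R,\ |w|\le\delta\}.
  \]
  Here $\delta$ is small, $R$ is large relative to $\delta$, and all
  determinations of the fractional powers of $y$ are taken. The
  meridian disk centered at $z(y)$ contains just the roots $x_j(y)$
  with $\deg(x_i-x_j)<\kappa$. Disjoint subtrees have disjoint solid
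  tori. The torus $\partial N(B)$ is the splicing torus of the edge by
  which $B$ is attached, so the exterior of $L_R$ in $N(B)$ is the
  exterior of the splice component given by $B$ with its leaves.
\item[(b)] If $(i,\kappa)$ is a node, the general fiber of its Seifert
  piece is the knot $x=z(y)+ay^\kappa$, $|y|=R$, with $a$ generic.
  The \emph{linking weight} of the node is the linking number of this
  knot with $L_R$. The linking weight of a leaf has the same sign as
  that of its node, and the root vertex has weight $d$.
\end{enumerate}

The linking number of a loop with $L_R$ is the winding number of $f$
along it. So the cohomology class that makes a splice component into a
multilink is the class of $f/|f|$ on its exterior. The multilink is
\emph{fibered} if this class is represented by a fibration of the
exterior over the circle, and the fibration is then unique up to
isotopy \cite[\S4]{EN}. On the boundary tori around $L_R$ we transport
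along meridians, so that the monodromy is the identity there.
Following \cite{NN}, the splice components given by the maximal
connected subgraphs with only negative linking weights are called the
\emph{fibered splice components at infinity}.

\begin{theorem}[Neumann and Norbury]\label{th:main}
  The fibered splice components at infinity of a reduced fiber of
  $f\colon\C^2\to\C$ are fibered multilinks, and they correspond
  bijectively to its Milnor fibers at infinity. Each Milnor fiber at
  infinity is diffeomorphic to the fiber of the corresponding
  multilink, with the boundary circles on the splicing torus deleted.
  The diffeomorphism identifies the two monodromy maps, up to isotopy
  fixing the remaining boundary.
\end{theorem}

Before the proof we give an example. The polynomial $f=x^3+x^2y-x$ is
a linear transform of Broughton's $x(xy-1)$, see \cite{broughton}. Its
roots are
\[
  x_1=0,\qquad x_2=y^{-1}+\cdots,\qquad x_3=-y+\cdots,
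\]
so the only node is $(1,-1)$. On the knot $x=ay^{-1}$ we have
$f=(a^2-a)y^{-1}+\cdots$, and the linking weight is $-1$. The exterior
of the splice component is the product of a pair of pants with this
knot, which meets each fiber once. Hence there is one Milnor fiber at
infinity, a pair of pants with one boundary circle deleted. Its
monodromy is a Dehn twist along each of the other two boundary
circles.

\section{A model for the tube at infinity}\label{sec:model}

Let $\Gamma=W\cap\{f_x=0\}$ be the part of the polar curve in $W$.

\begin{lemma}\label{le:polar}
  If $r$ is large and $\epsilon$ is small, then $f\ne0$ and
  $\Re(yf_y/f)<0$ on $\Gamma$, and $f$ tends to $0$ at infinity on
  $\Gamma$.
\end{lemma}

\begin{proof}
  For large $|y|$ the curve $f_x=0$ consists of finitely many Puiseux
  branches $x=p(y)$. Since $f$ has no repeated root, the series
  $g(y)=f(p(y),y)$ is not zero. If $\deg g\ge0$, then $|g|$ is bounded
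  away from $0$ near infinity, so the branch misses $W$ for large $r$
  and small $\epsilon$. If $\deg g<0$, then $g\to0$, and the chain
  rule gives $yf_y/f=yg'/g\to\deg g$ along the branch.
\end{proof}

Take $R>r$ so large that $|f|<\epsilon$ on $\Gamma\cap\{|y|\ge R\}$,
and put
\[
  M=\{r\le|y|\le R,\ |f|=\epsilon\}.
\]
We have $df\ne0$ on $M$ by the lemma, and $f_x\ne0$ on $\partial M$.
So $f\colon M\to\partial D$ is a fiber bundle, by Ehresmann's theorem.
The rest of the tube $W\cap\{|f|=\epsilon\}$ is a covering space of
$\{|y|>R\}\times\partial D$ via $(y,f)$, and only adds an open collar
to this bundle. The tube is therefore isomorphic, as a bundle, to $M$
with the boundary at $|y|=R$ deleted.

\begin{proposition}\label{prop:flow}
  There is a homeomorphism $\Phi\colon U_r\cup M\to U_R$, which is a
  smooth embedding on each of $U_r$ and $M$, such that $f\circ\Phi$ is
  $f$ times a positive function. Each component of $W$ contains
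  exactly one component of $M$ and one component of $U_R$, and $\Phi$
  maps the former into the latter.
\end{proposition}

\begin{proof}
  Consider the vector fields
  \begin{align*}
    (\dot x,\dot y)&=\bigl(-(f+yf_y)/f_x,\ y\bigr)
      &&\text{where } yf_x\ne0,\\
    (\dot x,\dot y)&=\bigl(0,\ -f/f_y\bigr)
      &&\text{where } f\ne0\text{ and }\Re(yf_y/f)<0.
  \end{align*}
  Both satisfy
  \begin{equation}\label{eq:flow}
    \dot f=-f,\qquad \Re(\dot y/y)>0 .
  \end{equation}
  Their domains cover $W$ by Lemma \ref{le:polar}, so a partition of
  unity gives a vector field near $W$ that satisfies \eqref{eq:flow}.

  Along a flow line, $f$ is multiplied by $e^{-\tau}$ in time $\tau$,
  and $|y|$ increases. On the compact set $W\cap\{|y|\le R\}$ the rate
  of increase has a positive lower bound, so every flow line crosses
  this set in finite time. By the monotonicity of $|f|$ and $|y|$, it
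  meets $U_r\cup M$ exactly once, on entering, and $U_R$ exactly once,
  on leaving. Let $\Phi$ send the entry point to the exit point. The
  flow is transverse to the hypersurfaces $|y|=r$, $|y|=R$ and
  $|f|=\epsilon$, so $\Phi$ has the properties in the first sentence.

  The same reasoning applies with any larger $R$. Thus the backward
  flow deformation retracts $W$ onto
  $U_r\cup(W\cap\{|f|=\epsilon\})$, which is $M$ with a solid torus or
  a collar attached to each boundary component. Since $\Phi$ moves
  points along paths in $W$, the second sentence follows.
\end{proof}

\section{The splicing tori}\label{sec:tori}

Define a function on the tree by
\[
  e(i,\kappa)=\sum_{j=1}^d\max\{\kappa,\ \deg(x_i-x_j)\}.
\]
Along each path from the root vertex to an arrowhead it is piecewise
linear and decreases strictly from $d$ to $-\infty$. It therefore
vanishes once on each such path, at a rational value of $\kappa$. The
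components $B_1,\dots,B_m$ of the set $\{e<0\}$ are thus subtrees as
in (a), each with $e(i,\kappa)=0$, and together they contain all the
arrowheads.

\begin{proposition}\label{prop:tori}
  The fibered splice components at infinity are given by those $B_k$
  that contain a node. If $\epsilon$ is small and $R$ is then taken
  large, $U_R$ is obtained from $N(B_1)\sqcup\dots\sqcup N(B_m)$ by
  removing a boundary collar that is disjoint from $L_R$.
\end{proposition}

\begin{proof}
  Take any $i$, $\kappa$ and $z$ as in Section \ref{sec:statement},
  and substitute $x=z+wy^\kappa$ in the factor $x-x_j$ of $f$. Divide
  by $y^{\max\{\kappa,\deg(x_i-x_j)\}}$ and let $y\to\infty$. The
  limit is $w$, $w+a_j$ or $a_j$, with $a_j\ne0$, according as
  $\deg(x_i-x_j)$ is less than, equal to, or greater than $\kappa$.
  Multiplying these, we get
  \begin{equation}\label{eq:limit}
    y^{-e(i,\kappa)}f(z+wy^\kappa,\,y)\longrightarrow P(w)
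  \end{equation}
  coefficient by coefficient, where $P$ is a nonzero polynomial with
  $P(0)=0$.

  At a node, put $w=a$ with $P(a)\ne0$. By \eqref{eq:limit} the
  winding number of $f$ on the knot in (b) is $e(i,\kappa)$ times that
  of $y$. So the linking weight has the sign of $e$. As $e$ decreases
  away from the root vertex, this proves the first statement.

  Now let $(i,\kappa)$ define one of the $B_k$. Then $e(i,\kappa)=0$,
  so on the meridian disks of $N(B_k)$ the function $f$ itself tends
  to $P$. Since $P$ has an isolated zero at $0$, we may take $\delta$
  so small that $|P|$ has positive radial derivative on
  $0<|w|\le\delta$. Let $\epsilon<\min_{|w|=\delta}|P|$, and choose
  $\delta'\in(0,\delta)$ with $|P|<\epsilon$ on $|w|\le\delta'$. Make
  these choices for all $k$ at once. For large $R$, \eqref{eq:limit}
  gives on each meridian disk
  \[
    |f|<\epsilon\ \text{ for }|w|\le\delta',\qquad
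    |f|>\epsilon\ \text{ for }|w|=\delta,
  \]
  and $|f|$ has positive radial derivative in between. So each radius
  crosses $|f|=\epsilon$ once, transversally, and $N(B_k)-U_R$ is a
  boundary collar on which $f\ne0$.

  Finally, fix $y$ with $|y|=R$. The meridian disks of the $N(B_k)$
  over $y$ contain all the roots. Outside these disks $1/f$ is
  holomorphic in $x$ and tends to $0$ at infinity, so $|f|>\epsilon$
  there by the maximum principle. Hence $U_R$ has no other points.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Choose $r$, $\epsilon$, $R$, in this order, so that both propositions
apply. The components of $U_R$ are the solid tori
$T_k=U_R\cap N(B_k)$. Let $W_k$ be the component of $W$ containing
$T_k$, and put $M_k=M\cap W_k$ and $F_k=M_k\cap f^{-1}(\epsilon)$.

By Proposition \ref{prop:flow}, $\Phi$ takes $U_r\cong L_r\times D$ to
a tubular neighborhood of $L_R$, and the circles
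$\{\text{point}\}\times\partial D$ to meridians. It takes $M_k$
diffeomorphically to the exterior of $L_R$ in $T_k$, which by
Proposition \ref{prop:tori} is the exterior of the splice component
given by $B_k$. Since $\Phi$ preserves $f/|f|$, this splice component
is fibered by $f/|f|$. Its fiber is $\Phi(F_k)$, and $\Phi$ identifies
the monodromy maps, including their normalizations on the boundary.

The surface $F_k$ is connected. Indeed, each of its components is a
branched cover of the annulus $r\le|y|\le R$, so it meets $|y|=r$ and
is preserved by the monodromy, while the mapping torus $M_k$ is
connected. Thus each $W_k$ that is not regular contains just one
Milnor fiber at infinity, which is a copy of $F_k$ without its
boundary at $|y|=R$.

It remains to show that $W_k$ is regular if and only if $B_k$ has no
node. By (a), $B_k$ has a node if and only if a meridian disk of $T_k$
contains more than one root. The number of these roots is the degree
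of $f$ as a proper holomorphic map from that disk to $D$.

Suppose $\Gamma$ misses $W_k$. Then $(y,f)$ makes $W_k$ a covering
space of $\{|y|\ge r\}\times D$. Hence $W_k$ is a product over $D$ and
is regular. Each meridian disk of $T_k$ covers $D$ without
ramification, so it has degree $1$, and $B_k$ has no node.

Suppose $\Gamma$ meets $W_k$. The map
$f\colon\Gamma\cap W_k\to D-\{0\}$ is proper by Lemma \ref{le:polar}.
It is also open, because $\Gamma$ misses $U_r$ and $f$ is nonconstant
on each branch of $\Gamma$. So it is onto. For every $t\ne0$ in $D$,
the branched covering $y\colon f^{-1}(t)\cap W_k\to\{|y|\ge r\}$
therefore has a ramification point, and $f^{-1}(t)\cap W_k$ has
negative Euler characteristic. For $t=0$ there is no ramification and
the Euler characteristic is $0$. Hence $W_k$ is not regular. Now take
a point of $\Gamma\cap W_k$ with $f=\epsilon$, so that $|y|<R$, and
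move it along the polar curve with $y$ going radially outward. By
Lemma \ref{le:polar}, $|f|$ decreases, so the point stays in $W_k$ and
reaches $T_k$. There it is a critical point of $f$ on a meridian disk.
This disk has degree at least $2$, so $B_k$ has a node.\qed

\medskip
We end with two remarks. The first concerns orientation. The complex
orientation of $F_k$ orients its boundary at $|y|=r$ opposite to the
link, since $F_k$ lies outside that cylinder. So $\Phi$ preserves the
direction of the monodromy, and takes the complex orientation of $F_k$
to the reverse of the usual orientation of a Seifert surface.

Second, the proof shows that a reduced fiber is regular at infinity if
and only if its splice diagram has no negative linking weight. One
direction of this criterion is due to Neumann \cite{neumann-inv}, and
the other to Ha Huy Vui and to Neumann and Le Van Thanh, see
\cite{NL}.

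\end{document}
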